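\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Fg}{\mathfrak{g}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\BR}{\mathbb{R}}
\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\BC}{\mathbb{C}}
\newcommand{\CP}{\mathcal{P}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\ext}{\operatorname{ext}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Spin}{\operatorname{Spin}}
\newcommand{\pair}[2]{\langle #1,#2\rangle}

\numberwithin{equation}{subsection}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{ithm}{Theorem}
\newtheorem{icor}[ithm]{Corollary}
\newtheorem{iprop}[ithm]{Proposition}
\newtheorem*{claim}{Claim}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
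\newtheorem{rem}[thm]{Remark}

\begin{document}

\title{\Large\bf Saturation for one-dimensional sums\\
of types $D_r^{(1)}$, $D_{r+1}^{(2)}$, and $A_{2r}^{(2)}$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that a classically restricted one-dimensional sum of type
$D_r^{(1)}$, $D_{r+1}^{(2)}$, or $A_{2r}^{(2)}$ is nonzero as soon as
one of its dilations is nonzero and the necessary congruence holds.
It follows that nonvanishing is equivalent to the solvability of the
fermionic conditions in real numbers, and can be decided in polynomial time.
\end{abstract}

\section{Introduction.}

One-dimensional sums (1dsums for short) are the generating functions of
the energy on highest weight elements in tensor products of
Kirillov-Reshetikhin (KR for short) crystals \cite{HKOTY}, \cite{HKOTT}.
For products of level-zero fundamental representations, Naito and Sagaki
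\cite{NS} expressed them as sums over Lakshmibai-Seshadri paths.
For arbitrary KR crystals of nonexceptional type, they are now known to
equal the fermionic formulas \cite{OSS}. Each of these results writes a
1dsum as a sum over a finite set, but neither says when that set is
nonempty. In type $A_r^{(1)}$, this question is settled by the saturation
theorem of Knutson and Tao \cite{KT}. Our aim is to settle it for three
more infinite families.

We now fix enough notation to state the results. Let $\Fg$ be an affine
Lie algebra, and let $\Fg_0$ be the simple Lie algebra of rank $r$
obtained by deleting the node $0$, with fundamental weights
$\omega_1,\dots,\omega_r$. Let $Q$ be the root lattice of $\Fg_0$,
except in type $A_{2r}^{(2)}$, where $\Fg_0$ is of type $C_r$ and we let
$Q$ be its weight lattice. For a tensor product
$B=B^{a_1,s_1}\otimes\cdots\otimes B^{a_k,s_k}$ of KR crystals and
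$N\in\BZ_{\ge1}$, set
\[
B(N):=B^{a_1,Ns_1}\otimes\cdots\otimes B^{a_k,Ns_k},\qquad
\lambda_B:=\sum_{j=1}^k s_j\omega_{a_j}.
\]
For a dominant integral weight $\mu$, the 1dsum $X(B,\mu;q)$ is the sum
of $q^{D(b)}$, with $D$ the energy function, over the $\Fg_0$-highest
elements $b\in B$ of weight $\mu$. Its value at $q=1$ is the multiplicity
of the irreducible module $V(\mu)$ in the corresponding tensor product of
KR modules. It vanishes unless $\lambda_B-\mu\in Q$.

\begin{ithm}\label{ithm:main}
Let $\Fg$ be of type $D_r^{(1)}$, $D_{r+1}^{(2)}$, or $A_{2r}^{(2)}$.
Let $B$ be an arbitrary tensor product of KR crystals, and $\mu$ a
dominant integral weight such that $\lambda_B-\mu\in Q$.
Then, for every $N\in\BZ_{\ge1}$,
\[
X(B,\mu;q)\ne0\quad\Longleftrightarrow\quad X(B(N),N\mu;q)\ne0 .
\]
\end{ithm}

Spin nodes are allowed, and there is no restriction on the rank or on the
number of factors. In the two twisted types, $\Fg_0$ is of type $B_r$ or
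$C_r$, for which saturation of ordinary tensor products fails. The
assertion of Theorem~\ref{ithm:main} also fails in type $C_2^{(1)}$:
take $B=(B^{2,1})^{\otimes3}$, $\mu=0$, and $N=2$.

The fermionic formula is a sum over configurations, which are tuples of
partitions subject to certain inequalities. If the parts are allowed to be
nonnegative real numbers, we speak of real configurations
(see \S\ref{subsec:conf}).

\begin{icor}\label{icor:lp}
Under the assumptions of Theorem~\ref{ithm:main}, $X(B,\mu;q)\ne0$ if and
only if there exists a real configuration for $(B,\mu)$. This can be
decided in time polynomial in $r$, $k$, and the binary lengths of the
$s_j$ and of $\mu$.
\end{icor}

We expect Theorem~\ref{ithm:main} to hold in all simply-laced and twisted
types, but we do not prove it in type $A_{2r-1}^{(2)}$ or in the
exceptional types. In type $E$ we obtain only the following much simpler
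statement. Let $\rho:=\sum_a\omega_a$ and
$B_\rho:=B^{1,1}\otimes\cdots\otimes B^{r,1}$; this is the path crystal
$\mathbb{B}(\rho)_{\rm cl}$ used in \cite{NS}. In type $E$, we read
``$X\ne0$'' as the nonvanishing of the multiplicity.

\begin{iprop}\label{iprop:rho}
Let $\Fg$ be untwisted and simply-laced. If $\lambda_B-\mu\in Q$ and
$X(B(N),N\mu;q)\ne0$ for some $N$, then
$X(B\otimes B_\rho,\mu+\rho;q)\ne0$.
\end{iprop}

The closest earlier result is the saturation theorem for three irreducible
modules of $\Spin(2m)$, conjectured by Kapovich and Millson \cite{KM} and
proved in the recent preprint \cite{O}. We use it as a black box
(Theorem~\ref{thm:triple}). It does not apply directly to 1dsums, because
KR modules are reducible over $\Fg_0$. The hypothesis
$X(B(N),N\mu;q)\ne0$ selects a constituent of each dilated factor, and its
highest weight need not be divisible by $N$. Our work consists in making
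all of these weights, and the intermediate weights of the product,
integral at the same time.

We describe a real solution by a signed graph. Removing cycles from such
a graph to obtain integrality is the idea of Knutson and Tao (see also
\cite{MPW}). In type $D$ odd cycles survive, and we cancel them in pairs.
This strategy is taken from Min \cite{Min} and from \cite{O}, where two
unbalanced components of a root graph are joined by means of a count of
spectral multiplicities. Here the cancellation comes from an inequality
for an Euler form (Lemma~\ref{lem:index}), which uses the special shape of
the constituents of KR modules.

The sections are arranged in the following way. In \S\ref{sec:prel}, we
collect the facts that we need about configurations and sums of matrices.
In \S\ref{sec:euler}, we introduce the Euler form and show that its
positivity allows two solutions to be joined. In \S\ref{sec:int}, we prove
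the integrality theorem on which everything rests.
In \S\ref{sec:app}, we deduce the three statements above.

\section{Preliminaries.}\label{sec:prel}

\subsection{Configurations.}\label{subsec:conf}

Let $\alpha_1,\dots,\alpha_r$ be the simple roots of $\Fg_0$, written in
the usual coordinates. In type $D_{r+1}^{(2)}$, we have
$\alpha_a=\varepsilon_a-\varepsilon_{a+1}$ and $\omega_a=(1^a)$ for $a<r$,
while $\alpha_r=\varepsilon_r$ and $\omega_r=(\frac12,\dots,\frac12)$.
In type $A_{2r}^{(2)}$, we have $\omega_a=(1^a)$ for all $a$, and,
following \cite{HKOTT}, we let the $\alpha_a$ be the same vectors as in
type $D_{r+1}^{(2)}$. In every case $Q=\bigoplus_a\BZ\alpha_a$, and we set
$Q_+:=\sum_a\BZ_{\ge0}\alpha_a$.

A \emph{real configuration} for $(B,\mu)$ is a tuple
$(\nu^{(a)})_{1\le a\le r}$ of finite weakly decreasing sequences of
nonnegative real numbers such that
\begin{equation}\label{eq:path}
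p(t):=\sum_{j=1}^k\min(t,s_j)\,\omega_{a_j}
 -\sum_{a=1}^r\sum_i\min(t,\nu^{(a)}_i)\,\alpha_a
\end{equation}
is dominant for all $t\ge0$, and is equal to $\mu$ for large $t$.
It is a \emph{configuration} if all the $\nu^{(a)}_i$ are integers. In that
case it suffices to test integral $t$, and the coefficients of the
$\omega_a$ in $p(t)$ are the vacancy numbers. The fermionic formula
(\cite{OSS} for the nonexceptional types; \cite{Nak}, \cite{DK} for the
multiplicities in type $E$) gives the following.

\begin{thm}\label{thm:XM}
In each of the types in Theorem~\ref{ithm:main} and
Proposition~\ref{iprop:rho}, $X(B,\mu;q)\ne0$ if and only if there exists a
configuration for $(B,\mu)$.
\end{thm}

Multiplying all parts by $N$, we obtain the implication
``$\Rightarrow$'' of Theorem~\ref{ithm:main}.

\begin{lem}\label{lem:seq}
Set $\lambda_t:=\sum_{j:\,s_j=t}\omega_{a_j}$. A configuration for $(B,\mu)$
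exists if and only if there exist dominant weights $p_t$, $t\in\BZ_{\ge0}$,
with $p_0=0$, with $p_t=\mu$ for large $t$, and with
\begin{equation}\label{eq:seq}
p_{t-1}-2p_t+p_{t+1}+\lambda_t\in Q_+\qquad\text{for all $t\ge1$}.
\end{equation}
\end{lem}

\begin{proof}
For $p_t=p(t)$, the coefficient of $\alpha_a$ in \eqref{eq:seq} is the
number of parts of $\nu^{(a)}$ equal to $t$. Conversely, use this rule to
define partitions $\nu^{(a)}$. Then $p_t-p(t)$ is linear in $t$ and
bounded, and hence is zero.
\end{proof}

\subsection{Classical decompositions of KR modules.}\label{subsec:dec}

For integers $0\le a\le m$ and $s\ge1$, let $\Lambda_m(a,s)$ be the set of
$x\in\BR^m$ whose coordinates have, up to order, the absolute values
\[
\begin{cases}
t_1,t_1,\dots,t_b,t_b,0,\dots,0&\text{if $a=2b$},\\
s,t_1,t_1,\dots,t_b,t_b,0,\dots,0&\text{if $a=2b+1$},
\end{cases}
\qquad\text{with $0\le t_i\le s$}.
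\]
The coordinate sum of an integer point of $\Lambda_m(a,s)$ is congruent to
$as$ modulo $2$. By a \emph{lowering} of a vector, we mean choosing two
coordinates whose absolute values are the same positive integer, and moving
each of them one unit toward zero. The set $\Lambda_m(a,s)$ is stable
under lowerings.

In type $D_r^{(1)}$, the KR module with crystal $B^{a,s}$ is
$V(s\omega_a)$ if $a\ge r-1$. If $a\le r-2$, it is the direct sum of the
$V(\lambda)$ over the dominant integer points $\lambda$ of
$\Lambda_r(a,s)$ (see \cite{C}). In type $D_{r+1}^{(2)}$, it is
$V(s\omega_r)$ if $a=r$. If $a<r$, it is the direct sum of the $V(\lambda)$
over the partitions $\lambda\subset(s^a)$ (see \cite{H}, \cite{OS}).

\subsection{Closed tuples and unitary tuples.}

We call $x\in\BR^m$ a \emph{label} of a real skew-symmetric matrix
$A\in\so(2m)$ if $A$ is $SO(2m)$-conjugate to the block diagonal matrix with
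blocks $\bigl(\begin{smallmatrix}0&x_i\\-x_i&0\end{smallmatrix}\bigr)$.
Labels in $\so(2m+1)$ are defined in the same way, with an extra zero block.

A \emph{tuple} of rank $m$ and length $n$ is a sequence
$\bx=(x^1,\dots,x^n)$ of elements of $\BR^m$, called its \emph{legs}.
The $mn$ positions of its entries are its \emph{slots}. We write $\tr\bx$
for the sum of all entries, and $\|\bx\|$ for the sum of their absolute
values.

\begin{dfn}
A tuple $\bx$ is \emph{closed} if there exist $A_j\in\so(2m)$ with labels
$x^j$ and sum zero. It is \emph{unitary} if there exist Hermitian
$m\times m$ matrices with spectra $x^j$ and sum zero. In either case, the
matrices form a \emph{realization} of $\bx$. The tuple is \emph{integral} if
each leg lies in $\BZ^m$ or $(\frac12+\BZ)^m$, and $\sum_jx^j\in\BZ^m$. An
integral tuple is \emph{even} if $\tr\bx$ is even.
\end{dfn}

Unitary tuples are closed, since $\mathfrak u(m)\subset\so(2m)$.
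Let $E$ be the group of $n$-tuples of signed permutations of rank $m$ whose
numbers of sign changes all have the same parity. Its action preserves
closed tuples. It also preserves even integral tuples, because an integral
tuple has an even number of legs in $(\frac12+\BZ)^m$.

For a weight $x$ of $\Spin(2m)$, let $V(x)$ be the irreducible module with
extremal weight $x$; note that $V(-x)=V(x)^*$. It is standard (see
\cite{BS}) that a tuple of weights is closed if and only if
$\bigotimes_jV(Nx^j)$ has a nonzero invariant for some $N\ge1$. The same
holds for $\Spin(2m+1)$ and matrices in $\so(2m+1)$. Hence
\cite[Theorem~1.1]{O} can be stated as follows.

\begin{thm}[\cite{O}]\label{thm:triple}
If $(x^1,x^2,x^3)$ is a closed, even integral tuple of rank $m\ge2$, then
$V(x^1)\otimes V(x^2)\otimes V(x^3)$ has a nonzero invariant.
\end{thm}

We also need the criterion by semistability \cite{Kly}, \cite{KLM}.
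Let $V$ be a complex vector space with $n$ decreasing $\BR$-filtrations.
For a subspace $Y$, let $\deg Y$ be the sum of the jumps, counted with
multiplicity, of the $n$ induced filtrations.

\begin{thm}\label{thm:ss}
{\rm(1)} A tuple $\bx$ with $\tr\bx=0$ is unitary if $\BC^m$ has filtrations
with jumps $x^1,\dots,x^n$ such that $\deg Y\le0$ for all subspaces $Y$.

\noindent{\rm(2)} A tuple $\bx$ is closed if $\BC^{2m}$ has filtrations,
$SO(2m,\BC)$-conjugate to those defined by the real cocharacters
$x^1,\dots,x^n$, such that $\deg Y\le0$ for all isotropic subspaces $Y$.
\end{thm}

\subsection{Splittings.}

\begin{dfn}
A \emph{splitting} of a closed tuple $\bx$ consists of an element $w\in E$
and a partition of $\{1,\dots,m\}$ into nonempty \emph{blocks}. At most one
block is designated \emph{orthogonal}, and the others are \emph{unitary}.
We require the restriction $\bx_J$ of $w\bx$ to a block $J$ to be closed if
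$J$ is orthogonal, and unitary otherwise.
\end{dfn}

Thus each slot of $\bx$ belongs to one block, and enters it with a sign.
A realization of a unitary block is \emph{prime} if it is irreducible. A
realization of an orthogonal block is \emph{prime} if its centralizer in
$\so(2|J|)$ is zero. A splitting is prime if each block has a prime
realization; we then fix such realizations.

\begin{lem}\label{lem:open}
{\rm(1)} If some block has a realization that is not prime, then the
splitting can be refined to one with more unitary blocks.

\noindent{\rm(2)} If a unitary block $J$ has a prime realization, then all
tuples of trace zero near $\bx_J$ are unitary. If an orthogonal block $J$
has a prime realization, then all tuples near $\bx_J$ are closed.
\end{lem}

\begin{proof}
(1) A reducible Hermitian realization is a direct sum. If $Z\ne0$
centralizes an orthogonal realization, then $\ker Z$ and its orthogonal
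complement are invariant, and $Z(-Z^2)^{-1/2}$ is an invariant complex
structure on the latter.

(2) Consider the sum map on the product of the $n$ orbits. The image of its
differential is the orthogonal complement of the centralizer. So the map is
a submersion to the traceless Hermitian matrices, respectively to
$\so(2|J|)$, and the implicit function theorem applies.
\end{proof}

\begin{lem}\label{lem:step}
Let $\bx(t)=\bx+t\bv$, and assume that $\bx(1)$ is integral.

\noindent{\rm(1)} If $\|\bv\|\le1$ and $\bx(t)$ is closed for some $0<t<1$,
then $\bx(1)$ is closed.

\noindent{\rm(2)} If $\tr\bv=0$, $\|\bv\|\le2$, and $\bx(t)$ is unitary for
some $0<t<1$, then $\bx(1)$ is unitary.
\end{lem}

\begin{proof}
The set of $t$ with the stated property is closed, by compactness. So it
is enough to show that its intersection with $(0,1)$ is open. At such a
point $t_0$, take a prime splitting; in case (2), take it with unitary
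blocks only and without sign changes. For a unitary block $J$, the function
$\tr\bx(t)_J$ is affine, with slope in $[-1,1]$. It vanishes at $t_0$ and is
an integer at $1$, and therefore it is identically zero.
Lemma~\ref{lem:open}\,(2) now applies to every block.
\end{proof}

\section{Euler forms on Hermitian systems.}\label{sec:euler}

\subsection{Definition of the Euler form.}

A \emph{system} is a finite-dimensional Hilbert space $U$ with Hermitian
operators $H_1,\dots,H_n$ of sum zero. Its dual $U^*$ has the opposite
spectra. A realization of a block $J$ gives a system $U_J$; for an
orthogonal block, we take the operators $\sqrt{-1}A_j$ on $\BC^{2|J|}$.
We call $U_J$ and $U_J^*$ the \emph{systems of $J$}. They are isomorphic if
$J$ is orthogonal. If $J$ is unitary, they are interchanged by changing the
signs of all the slots of $J$.

Filter $U$, for each $j$, by the sums of the eigenspaces of $H_j$ with
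eigenvalue at least $c$, $c\in\BR$. The $j$-th contribution to $\deg Y$ is at
most the trace of the compression of $H_j$ to $Y$, with equality exactly
when $H_jY\subset Y$. Hence
\begin{equation}\label{eq:deg}
\deg Y\le0,\quad\text{with equality if and only if $Y$ is invariant}.
\end{equation}
For systems $U$, $U'$, let $F_j\subset\Hom_\BC(U',U)$ consist of the maps
preserving the $j$-th filtrations. Let $\hom(U',U)$ and $\ext(U',U)$ be the
dimensions of the kernel and the cokernel of
\begin{equation}\label{eq:cx}
\Hom_\BC(U',U)\longrightarrow\bigoplus_{j=1}^n\Hom_\BC(U',U)/F_j .
\end{equation}
Applying \eqref{eq:deg} to graphs of maps, we see that the kernel consists of
the intertwiners. Set $d:=\dim U$ and $d':=\dim U'$, and let $c_j(U,U')$ be
the number of pairs of equal eigenvalues of $H_j$ and $H_j'$, counted with
multiplicity. Define
\[
\pair U{U'}:=\sum_{j=1}^n\bigl(dd'-c_j(U,U')\bigr)-2dd' ;
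\]
up to sign, this is the polarization of Katz's index of rigidity
\cite{Katz}. Counting dimensions in \eqref{eq:cx}, we obtain
\begin{equation}\label{eq:euler}
e(U,U'):=\ext(U,U')+\ext(U',U)=\pair U{U'}+2\hom(U',U).
\end{equation}
These quantities are additive in each argument, and
$\ext(U,U')=\ext(U'^*,U^*)$.

\subsection{Joining two blocks.}

We write $\bx\oplus\bx'$ for the legwise concatenation of two tuples.

\begin{lem}\label{lem:join}
Let $\bx$ be the tuple of a unitary block, and $\bx'$ that of another block.
Let $U$, $U'$ be the systems given by prime realizations of them.

\noindent{\rm(1)} Assume that the second block is unitary and $e(U,U')>0$.
Then there is a sign $\kappa$ such that, whenever $\tr\bv=\kappa=-\tr\bv'$,
the tuple $(\bx+t\bv)\oplus(\bx'+t\bv')$ is unitary for small $t>0$.

\noindent{\rm(2)} Assume that the second block is orthogonal and
$e(U,U')>0$. Then there is a sign $\kappa$ such that, whenever
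$\tr\bv=\kappa$, the tuple $(\bx+t\bv)\oplus\bx'$ is closed for small $t>0$.

\noindent{\rm(3)} Assume that the second block is unitary, $U\not\cong U'$,
and an entry of $x^j$ equals an entry of $x'^j$. Then adding $t$ to the
first entry and $-t$ to the second turns $\bx\oplus\bx'$ into a unitary
tuple for small $t>0$.
\end{lem}

\begin{proof}
In each case we construct filtrations, perturb the weights on fixed bases
adapted to them, and apply Theorem~\ref{thm:ss}. The degree takes finitely
many values, and the perturbation changes it by $O(t)$, uniformly in the
subspace. So we need to examine only the subspaces of degree zero.

(1) Suppose that $\ext(U',U)>0$, and let $(h_j)$ represent a nonzero class.
On $V=U\oplus U'$, transform the $j$-th filtration by $1+h_j$. The degree of
$Y\subset V$ is at most the sum of the degrees of $Y\cap U$ and of the image
of $Y$ in $U'$. By \eqref{eq:deg}, a subspace of degree zero is $0$, $U$,
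$V$, or the graph of some $h:U'\to U$. The last case would give
$h-h_j\in F_j$ for all $j$, which is excluded. For $\kappa=-1$, the
perturbed degree of $U$ is $-t$, as required. If instead $\ext(U,U')>0$, we
interchange the two blocks and take $\kappa=1$.

(2) Replacing $U$ by $U^*$ and $\kappa$ by $-\kappa$ if necessary, we may
assume that $\ext(U',U)>0$. Take $(h_j)$ as above. On the orthogonal space
$V=U\oplus U'\oplus U^*$, transform the $j$-th filtration by a unipotent
isometry that restricts to $1+h_j$ on $U^\perp=U\oplus U'$. All subspaces
then have degree at most zero. Since the degree is supermodular, those of
degree zero are stable under intersection.

Let $Y\ne0$ be isotropic of degree zero. Then $Y\cap U$, the image of
$Y\cap U^\perp$ in $U'$, and the image of $Y$ in $U^*$ are invariant. The
second of these is isotropic. It must be zero, since otherwise it and its
complex conjugate would give a nonzero element of the centralizer. If
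$Y\supset U$, then $Y\subset U^\perp$, and so $Y=U$. Otherwise $Y$ maps
isomorphically onto $U^*$. As $\deg Y^\perp=\deg Y$, the space
$U^\perp\cap Y^\perp$ is then a complement of $U$ in $U^\perp$ of degree
zero, which is excluded as in (1). Thus $Y=U$, and $\kappa=-1$ works.

(3) The only subspaces of degree zero in $U\oplus U'$ are $0$, $U$, $U'$,
and the whole space. Let $u\in U$ and $u'\in U'$ be the basis eigenvectors
for the two entries, with common eigenvalue $c$. Give $u+u'$ the weight
$c+t$, and $u-u'$ the weight $c-t$. Then both $U$ and $U'$ have degree $-t$.
\end{proof}

\subsection{Positivity of the Euler form.}

Fix a subset $\CP\subset\{1,\dots,n-1\}$. Two systems are \emph{separated}
if $H_j$ and $H_j'$ have no common nonzero eigenvalue for any $j\in\CP$. Set
\[
\delta(U):=\pair UU+\sum_{j\in\CP}\rk H_j ,
\]
and let $\phi_j(U)$ be the function on $\BR$ whose value at $c$ is
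$\dim\ker(H_j-c)/\dim U$. We use the standard inner product of finitely
supported functions.

\begin{lem}\label{lem:index}
If $U$ and $U'$ are nonzero and separated, then
\[
\frac{2\pair U{U'}}{dd'}\ \ge\ \frac{\delta(U)}{d^2}+\frac{\delta(U')}{d'^2}
+\sum_{j\notin\CP}|\phi_j(U)-\phi_j(U')|^2 .
\]
\end{lem}

\begin{proof}
Write $\phi_j=\phi_j(U)$ and $\phi_j'=\phi_j(U')$, so that
$\pair U{U'}/dd'=n-2-\sum_j(\phi_j,\phi_j')$. For $j\notin\CP$, use
$-2(\phi_j,\phi_j')=|\phi_j-\phi_j'|^2-|\phi_j|^2-|\phi_j'|^2$.
For $j\in\CP$, use
\[
2(\phi_j,\phi_j')=2\phi_j(0)\phi_j'(0)\le\phi_j(0)^2+\phi_j'(0)^2,
\qquad \phi_j(0)^2\le|\phi_j|^2-\frac{\rk H_j}{d^2}.
\]
Summing over $j$ gives the assertion.
\end{proof}

\begin{lem}\label{lem:delta}
Let $U$ be the system of matrices $A_1,\dots,A_n\in\so(d)$, with $d>0$ even,
having sum zero and centralizer zero. If $A_j$ is invertible for all $j<n$
outside $\CP$, then $\delta(U)>0$.
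\end{lem}

\begin{proof}
The orbit of $A_j$ has dimension $\frac12(d^2-c_j(U,U)-\rk A_j)$. The sum
map is a submersion at our point, and its zero fiber contains an
$SO(d)$-orbit of dimension $\dim SO(d)$ through this point. Hence the
dimensions of the $n$ orbits add up to at least $d^2-d$; that is,
$\pair UU\ge\sum_j\rk A_j-2d$. Therefore
\[
\delta(U)\ge2R+\sigma d+\rk A_n-2d,
\]
where $R:=\sum_{j\in\CP}\rk A_j$ and $\sigma:=n-1-|\CP|$.

Since the centralizer is zero, at least three of the $A_j$ are nonzero.
This settles the case $\sigma\ge2$. If $\sigma=1$, then $R>0$ and
$R+\rk A_n\ge d$, which suffices. Let $\sigma=0$. Any $n-1$ of the $A_j$ have
a common kernel of dimension at most $1$, so their ranks, being even, add
up to at least $d$. Omitting $A_n$, we get $R\ge d$. If $A_n=0$, we omit a
nonzero $A_j$ instead, and get $R>d$.
\end{proof}

\section{Integral points of closed tuples.}\label{sec:int}

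\subsection{Main results.}

Call a tuple $\bx$ of rank $m$ \emph{standard} if each leg $x^j$ with $j<n$
is of one of two kinds. A \emph{paired leg} is allowed to vary in a
prescribed set $\Lambda_m(a_j,s_j)$. A \emph{spin leg} is fixed, and has all
entries $\pm s_j/2$ for some $s_j\in\BZ_{\ge1}$. From now on, $\CP$ is the
set of indices of the paired legs. A standard tuple is \emph{compatible} if
replacing its paired legs by integer points of their sets yields an even
integral tuple; the choice of these points is immaterial.

\begin{thm}\label{thm:main}
Let $\bx$ be a closed, compatible standard tuple of rank $m\ge2$. Then its
paired legs can be replaced by integer points of their sets in such a way
that $\bigotimes_{j=1}^nV(x^j)$ has a nonzero invariant.
\end{thm}

We derive this from the next two theorems. After some preparation in
\S\ref{subsec:graph}, we prove in \S\ref{subsec:key} the proposition on
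which both depend. The theorems themselves are proved in
\S\ref{subsec:step1} and \S\ref{subsec:step2}.

\begin{thm}\label{thm:step1}
The paired legs of a closed, compatible standard tuple can be replaced by
integer points of their sets in such a way that the tuple remains closed.
\end{thm}

\begin{thm}\label{thm:step2}
Let $\bx$ be a closed, even integral standard tuple of length $n\ge4$.
After some lowerings of the paired legs, there exists $z\in\BR^m$ such that
\[
\bx^L:=(x^1,\dots,x^{n-2},-z)\quad\text{and}\quad\bx^R:=(z,x^{n-1},x^n)
\]
are closed, even integral tuples.
\end{thm}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Theorem~\ref{thm:step1}, we may assume that $\bx$ is even integral.
For $n\le3$, apply Theorem~\ref{thm:triple}, after adding zero legs if
necessary. For $n\ge4$, apply Theorem~\ref{thm:step2}. The tuple $\bx^L$ is
standard, so it gives an invariant by induction on $n$, and $\bx^R$ gives one
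by Theorem~\ref{thm:triple}. Thus $V(z)$ occurs in the product of the first
$n-2$ factors, and $V(z)^*$ occurs in the product of the last two.
\end{proof}

\subsection{Signed graphs and defects.}\label{subsec:graph}

Consider one or two tuples, each with a splitting. Assume that a coset
$\BZ$ or $\frac12+\BZ$ is prescribed for each leg, so that tuples with entries
in these cosets are integral. A slot is \emph{good} if its entry lies in the
prescribed coset, and \emph{bad} otherwise.

An \emph{edge} is a real parameter $\xi_e$ together with one or two slots,
each having the entry $\xi_e$ or $-\xi_e$. Different edges have different
slots. The slots of an edge will always have the same coset, so we may
speak of good and bad edges. We obtain a graph whose vertices are the
blocks. The \emph{sign} of a slot of $e$ in a block $J$ is the coefficient
with which it contributes $\xi_e$ to $\tr\bx_J$. Since unitary blocks have
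trace zero,
\begin{equation}\label{eq:leaf}
\text{no unitary block has exactly one bad slot.}
\end{equation}

A set of edges is \emph{dependent} if its parameters can be changed
nontrivially without changing the trace of any unitary block. A cycle of
length $l\ge1$ through unitary blocks is independent if and only if the
product of the signs of its $2l$ slots is $(-1)^{l+1}$. We then call it
\emph{odd}.

\begin{rem}\label{rem:swap}
Take one edge from each of two disjoint odd cycles, and exchange one end of
the first with one end of the second. The result is a single cycle. If the
product of all the signs is unchanged, then this cycle is dependent.
\end{rem}

\begin{dfn}
A \emph{defect} is a connected subgraph $C$, all of whose edges have two
slots, of one of the following kinds.

\noindent(i) $C$ is a tree with exactly one orthogonal block, its
\emph{root}. All slots of its blocks are good, and the root has odd trace.

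\noindent(ii) $C$ has only unitary blocks and exactly one cycle, which is
odd. The bad slots of its blocks are precisely the slots of the cycle.
\end{dfn}

In case (ii), going around the cycle shows that the bad entries differ from
their cosets by $\frac12$. In both cases, an edge of $C$ off the cycle has an
\emph{outer end}, which is the end farther from the root or the cycle.
Each block other than the root and off the cycle is the outer end of exactly
one edge.

For a block $J$ of a defect $C$, we define a change $f^J$ of the parameters
of $C$. If $J$ is the root, then $f^J:=0$. Otherwise, $f^J$ is $\pm1$ on the
path from $J$ to the root or to the cycle, $\pm\frac12$ on the cycle, and $0$
elsewhere. The signs are chosen so that $\tr\bx_J$ increases by $1$, while the
traces of the other unitary blocks do not change; this is possible because
the cycle is odd. The following is immediate from the construction.

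\begin{lem}\label{lem:flow}
Adding either $f^J$ or $-f^J$ makes all the slots of the blocks of $C$ good.
If $J$ is not the root, then the change of the tuple of a block has norm $1$
at $J$, norm $1$ at the root if there is one, and norm at most $2$ at the
other blocks.
\end{lem}

\begin{rem}\label{rem:parity}
Assume that some disjoint defects contain all the bad slots and all the
orthogonal blocks of odd trace. Add one $f^J$ for each defect of kind (ii).
The tuples become integral, and the sum of their traces is congruent modulo
$2$ to the number of defects.
\end{rem}

\subsection{Key proposition to the proofs of Theorems~\ref{thm:step1} and
\ref{thm:step2}.}\label{subsec:key}

\begin{prop}\label{prop:key}
Assume that the splittings are prime. Let $C$ and $C'$ be disjoint defects,
and let $J\in C$ and $J'\in C'$ be blocks of the same tuple. Suppose that one
of the following holds.

\noindent{\rm(a)} $J$ and $J'$ contain slots of the same paired leg, not on
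edges of $C$ or $C'$, whose entries have the same positive integer as absolute
value.

\noindent{\rm(b)} There are systems $U$ of $J$ and $U'$ of $J'$ with
$e(U,U')>0$.

\noindent{\rm(c)} $J$ and $J'$ are the outer ends of edges of $C$ and $C'$,
whose slots in $J$ and $J'$ belong to the same leg. There are nonisomorphic
systems $U$ of $J$ and $U'$ of $J'$ in which these two slots give the same
eigenvalue.

\noindent Then we can change the parameters of $C$ and $C'$, and in case
{\rm(a)} lower the two slots, so that every block of $C\cup C'$ becomes a
closed, even integral tuple. Here, in cases {\rm(b)} and {\rm(c)}, $J$ and $J'$
are merged into one block.
\end{prop}

\begin{proof}
We describe a linear motion with parameter $0\le t\le1$. In cases (b) and
(c), we normalize the signs so that $U=U_J$ and $U'=U_{J'}$.

In case (a), move the two entries toward zero at unit speed. Add $\pm tf^J$
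and $\pm tf^{J'}$, with the signs that keep the traces of the unitary blocks
equal to zero.

In case (b), at most one of $J$, $J'$ is orthogonal, and we may assume that
$J$ is not. Add $\kappa t(f^J-f^{J'})$, with $\kappa$ as in
Lemma~\ref{lem:join}\,(1) or (2).

In case (c), add $t(f^J-f^{J'})$. On $J$ and $J'$, this is exactly the
perturbation in Lemma~\ref{lem:join}\,(3).

Regard the merged block as unitary if both $J$ and $J'$ are unitary, and as
orthogonal otherwise. For small $t>0$, each unitary block remains unitary and
each orthogonal block remains closed. This follows from
Lemma~\ref{lem:join} for the merged block, and from
Lemma~\ref{lem:open}\,(2) for the others. By Lemma~\ref{lem:flow}, the
velocity has trace zero and norm at most $2$ on each unitary block, and norm
$1$ on each orthogonal block, and all the blocks are integral at $t=1$.
Hence Lemma~\ref{lem:step} allows us to go on to $t=1$. There, the unitary
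blocks have trace zero, and the odd trace of each orthogonal block has
changed by $\pm1$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:step1}.}\label{subsec:step1}

For later use, we let each entry of the last leg vary in a closed interval,
whose finite endpoints lie in the coset prescribed for this leg. For
Theorem~\ref{thm:step1}, these intervals are points. The edges are the pairs
$(t_i,t_i)$ in the paired legs, with the parameters $t_i\ge0$, and the single
slots of the last leg. All other slots are good.

\begin{lem}\label{lem:cycles}
If there is a closed tuple with legs in the given sets, then there is one with
a prime splitting such that\/{\rm:}

\noindent{\rm(1)} the bad edges form disjoint odd cycles through unitary
blocks, and in particular the last leg is good\/{\rm;}

\noindent{\rm(2)} two different cycles never contain edges of the same leg
with the same parameter.
\end{lem}

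\begin{proof}
Choose the tuple, the pairing of its slots, and the splitting so as to
maximize first the number of unitary blocks, and then the number of good
edges. By Lemma~\ref{lem:open}\,(1), any splitting with this number of unitary
blocks is prime.

Suppose that the bad edges are dependent. Move their parameters linearly
along a dependence, up to the first moment at which one of them becomes good.
The legs stay in their sets. The set of moments at which all the blocks are
still unitary, respectively closed, is a closed set. It is also open, by
primeness and Lemma~\ref{lem:open}\,(2). So the whole motion is allowed, and
the number of good edges increases, a contradiction.

Let $b$ be the number of bad edges, and $u$ the number of unitary blocks that
they meet. Independence gives $b\le u$. By \eqref{eq:leaf}, there are at least
$2u$ bad slots in unitary blocks, and there are at most $2b$ bad slots in all.
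Hence equality holds throughout, which proves (1). If (2) failed, we could
pair the four slots in question differently. By Remark~\ref{rem:swap}, this
would give a maximizer with dependent bad edges.
\end{proof}

Take a tuple as in the lemma. The cycles are defects of kind (ii). If there is
an orthogonal block of odd trace, then it alone forms a defect of kind (i).
By compatibility and Remark~\ref{rem:parity}, the number of these defects is
even. Divide them into pairs. Since the changes in
Proposition~\ref{prop:key} affect only the blocks of one pair, and keep each
paired leg in its set, it is enough to verify (a) or (b) for each pair $C$,
$C'$. We may assume that $C$ is a cycle.

Suppose that both (a) and (b) fail for all $J\in C$ and $J'\in C'$. By
Lemma~\ref{lem:cycles}\,(2), the system $U=U_J$ is then separated from each
system $U'$ of $J'$, and $\pair U{U'}\le0$ by \eqref{eq:euler}. Since $U$ is
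irreducible, \eqref{eq:euler} also gives $\pair UU\ge-2$. The two bad slots of
$J$ lie in paired legs and have nonzero entries. Therefore $\delta(U)\ge0$,
with equality only if all the other entries of $J$ in the paired legs vanish.

If $C'$ is the orthogonal block, then $\delta(U')>0$ by
Lemma~\ref{lem:delta}, and this contradicts Lemma~\ref{lem:index}. So $C'$ is
a cycle, and $\delta(U')\ge0$. Lemma~\ref{lem:index} now forces
\[
\delta(U_J)=0,\qquad
\phi_j(U_J)=\phi_j(U_{J'})=\phi_j(U_{J'}^*)\quad\text{for all $j\notin\CP$}.
\]
Thus the spectrum of $U_J$ on each leg outside $\CP$ is symmetric about zero,
and contributes nothing to the trace. It follows that, for every $J\in C$,
the two bad entries of $\bx_J$ have sum zero. Since the cycle is independent,
all of its parameters vanish. This is absurd, because they lie in
$\frac12+\BZ$. The proof of Theorem~\ref{thm:step1} is finished. \qed

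\subsection{Proof of Theorem~\ref{thm:step2}.}\label{subsec:step2}

Take a splitting of $\bx$ with as many unitary blocks as possible. It suffices
to prove the assertion for each block, and to concatenate the vectors $z$.
Indeed, a lowering inside a block is a lowering of the whole leg, and the
element of $E$ in the splitting can be undone by applying a signed permutation
of the same parity to $z$. All the blocks are even, since the unitary ones
have trace zero. So we replace $\bx$ by one of its blocks, keeping the set
$\CP$.

In this subsection, the edges are the coordinates $z_e$ of $z$. Each joins a
block of $\bx^L$ to a block of $\bx^R$, and its prescribed coset is that of
$x^1+\cdots+x^{n-2}$. The set of $z$ for which $\bx^L$ and $\bx^R$ are closed is
bounded. It is nonempty, because it contains a label of
$A_1+\cdots+A_{n-2}$ for any realization of $\bx$.

\paragraph{Case 1.} The tuple $\bx$ is a unitary block.

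Choose $z$, and splittings of $\bx^L$ and $\bx^R$ into unitary blocks without
sign changes, with the largest possible total number of blocks. The edges are
independent. Otherwise, as in the proof of Lemma~\ref{lem:cycles}, we could
move $z$ along an entire line, contrary to boundedness. Every edge has the
signs $-1$ and $+1$, so there is no odd cycle, and the graph is a forest.
Removing leaves one at a time and using \eqref{eq:leaf}, we see that all the
edges are good. This $z$ has the required properties.

\paragraph{Case 2.} The tuple $\bx$ is the orthogonal block.

By Lemma~\ref{lem:open}\,(1), every realization of $\bx$ has centralizer zero.
Choose $z$, and splittings of $\bx^L$ and $\bx^R$, with the largest possible
total number of unitary blocks. As in Case~1, for any such choice the
splittings are prime and the edges are independent. So each connected
component has at most as many edges as unitary blocks. It is therefore a tree
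with at most one orthogonal block, or a graph of unitary blocks with a single
cycle, which is odd. By \eqref{eq:leaf}, all the edges off the cycles are
good, and the edges of a cycle are all good or all bad.

Consequently, a component is either a defect or consists of even integral
blocks. Since $\tr\bx^L+\tr\bx^R=\tr\bx$, the number of defects is even by
Remark~\ref{rem:parity}. It remains to show that any two defects $C$, $C'$
contain blocks satisfying one of the conditions of
Proposition~\ref{prop:key}.

\begin{claim}
If $|z_e|=|z_{e'}|$ for edges $e$ of $C$ and $e'$ of $C'$, then neither edge
lies on a cycle, and their outer ends are blocks of the same tuple.
\end{claim}

\noindent{\it Proof of Claim.}
There is a reflection in the Weyl group of type $D$ that fixes $z$ and
exchanges the coordinates $e$ and $e'$ up to sign. Apply it to the first leg
in the splitting of $\bx^R$. This exchanges the right ends of $e$ and $e'$,
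and preserves the product of the signs and the number of unitary blocks. So
the new edges are also independent.

The edges $e$ and $e'$ are both bad or both good. If they are bad, they lie on
the two cycles, contrary to Remark~\ref{rem:swap}. Hence they lie off the
cycles. Delete them, and consider the parts of $C$ and $C'$ that contain the
roots or the cycles. Each part has as many edges as unitary blocks. If the
outer ends belonged to different tuples, then one of the new edges would join
these two parts, and there would be a dependence. \qed

\medskip

Conjugate the chosen realizations of $\bx^L$ and $\bx^R$ so that they contain
the matrices $-A$ and $A$, where $A$ is the block diagonal matrix with label
$z$, and so that each block acts on the sum of the coordinate planes of its
edges. The remaining matrices form a realization of $\bx$. It preserves the
sum of the planes of the edges of $C$, and its restriction to this subspace
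has centralizer zero. Let $V$ be the system of length $n$ given by this
restriction, and let $V^L$, $V^R$ be the systems given on the same space by
$\bx^L$, $\bx^R$. Each of the last two is a direct sum over the blocks $J$ of
$C$ in that tuple, with summand $U_J\oplus U_J^*$ if $J$ is unitary, and $U_J$
if $J$ is orthogonal. Define $V'$, $V'^L$, $V'^R$ for $C'$ in the same way.

Suppose that (a) and (c) fail for all blocks of $C$ and $C'$. Then $V$ and $V'$
are separated, and so $\pair V{V'}>0$ by Lemmas~\ref{lem:index} and
\ref{lem:delta}. Each coordinate plane contains two isotropic eigenlines of
$A$. Let $c$ be the number of pairs of such lines, one in $V$ and one in $V'$,
with the same eigenvalue. The definition of the Euler form gives
\begin{equation}\label{eq:glue}
\pair{V^L}{V'^L}+\pair{V^R}{V'^R}=\pair V{V'}-2c .
\end{equation}
By the Claim, such a pair of lines lies in summands $U$, $U'$ belonging to the
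outer ends of the two edges, and these are blocks of the same tuple. Since (c)
fails, $U\cong U'$. Different pairs of lines give different pairs of summands,
because a block is the outer end of only one edge. Hence
\[
\hom(V'^L,V^L)+\hom(V'^R,V^R)\ge c .
\]
Combining this with \eqref{eq:euler} and \eqref{eq:glue}, we find
\[
e(V^L,V'^L)+e(V^R,V'^R)\ge\pair V{V'}>0 .
\]
By additivity, (b) holds for some pair of blocks. The proof of
Theorem~\ref{thm:step2} is finished. \qed

\section{Application to one-dimensional sums.}\label{sec:app}

\subsection{Proof of Theorem~\ref{ithm:main} in type $D_r^{(1)}$.}

Assume that $X(B(N),N\mu;q)\ne0$. Then $V(N\mu)$ occurs in
$\bigotimes_jV(\lambda^j)$ for some constituents $V(\lambda^j)$ of the dilated
KR modules. By \S\ref{subsec:dec}, the tuple
$(\lambda^1/N,\dots,\lambda^k/N,-\mu)$ is standard, with paired legs in
$\Lambda_r(a_j,s_j)$, and it is closed. It is compatible, because
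$\lambda_B-\mu\in Q$. Theorem~\ref{thm:main} gives constituents $V(x^j)$ of the
original KR modules whose tensor product contains $V(\mu)$. \qed

\subsection{Proof of Theorem~\ref{ithm:main} in the twisted types.}

By Lemma~\ref{lem:seq}, the problem for type $A_{2r}^{(2)}$ is the problem for
type $D_{r+1}^{(2)}$ in which each factor $B^{r,s}$ is taken twice. So we work
with $B_r$, for $r\ge1$; when $r=1$, type $D_2^{(2)}$ is to be read as
$A_1^{(1)}$.

It is convenient to allow \emph{spin factors}, with weight $\omega_r$, and
\emph{vector factors}, with weight $(1^a)$ for any $0\le a\le r$. Each factor
has a length $s$. A vector factor with $a=r$ stands for two spin factors, and
one with $a=0$ is trivial. Every vector factor contains $V(\lambda)$ for all
$\lambda\subset(s^a)$. For $a=r$, this follows from Lemma~\ref{lem:seq}, by
taking the coordinates of $p_t$ to be $\max(0,\min(t,s)-s+\lambda_i)$.

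If $X(B(N),N\mu;q)\ne0$, then the following condition holds.

\medskip
\noindent(R) There exist $A_1,\dots,A_{k+1}\in\so(2r+1)$ with sum zero such
that $A_{k+1}$ has label $\mu$. For a spin factor, $A_j$ has label
$s_j\omega_r$. For a vector factor, the label of $A_j$ has at most $a_j$
nonzero entries, all of absolute value at most $s_j$.
\medskip

We show by induction on $r$ that (R) and $\lambda_B-\mu\in\BZ^r$ imply
$X(B,\mu;q)\ne0$. We may assume that $\mu\ne0$. Indeed, if $\mu=0$ and there is
no spin factor, the assertion is clear. If $\mu=0$ and there is a spin factor
of length $s$, we delete it and take $\mu=s\omega_r$.

Say that $y\in\BR^{r+1}$ \emph{interlaces} $\mu$ if
\begin{equation}\label{eq:box}
y_1\ge\mu_1\ge y_2\ge\cdots\ge y_r\ge\mu_r\ge|y_{r+1}| .
\end{equation}
For dominant labels, this is the classical condition for a matrix in
$\so(2r+2)$ with label $y$ to have a compression to a hyperplane with label
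$\mu$. For weights with coordinates in the same coset, it is also the
branching rule from $\Spin(2r+2)$ to $\Spin(2r+1)$.

The dominant label $\lambda$ of a vector factor in (R) is interlaced by a point
of $\Lambda_{r+1}(a,s)$. This point is
$(\lambda_1,\lambda_1,\lambda_3,\lambda_3,\dots)$ if $a$ is even, and
$(s,\lambda_2,\lambda_2,\lambda_4,\lambda_4,\dots)$ if $a$ is odd. The label of
a spin factor is interlaced by $(s/2,\dots,s/2)$. Extend $A_1,\dots,A_k$ to
$\so(2r+2)$ accordingly, and extend $A_{k+1}$ by the negative of their sum. We
obtain a closed standard tuple of rank $r+1$, whose last leg $y$ satisfies
\eqref{eq:box}. Apply Lemma~\ref{lem:cycles}, with the intervals given by
\eqref{eq:box}. Then $y$ becomes a weight with coordinates in $\mu_1+\BZ$.

If the tuple is now compatible, we apply Theorem~\ref{thm:main} and restrict to
$\Spin(2r+1)$. An integer point of $\Lambda_{r+1}(a,s)$ interlaces only
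partitions inside $(s^a)$, and a spin leg restricts to $s\omega_r$. Hence
$X(B,\mu;q)\ne0$.

If the tuple is not compatible, then by Remark~\ref{rem:parity} there is a
defect $C$, which is a cycle or the orthogonal block. Suppose that a block $J$
of $C$ contains a slot of $y$ whose interval is not a point. Move this entry by
one unit inside its interval, and compensate by $\pm f^J$, as in case (a) of
Proposition~\ref{prop:key}. The tuple stays closed by
Lemmas~\ref{lem:open}\,(2) and \ref{lem:step}. It becomes compatible, and we
are done.

There remains the case in which every slot $y_i$ in the blocks of $C$ has a
one-point interval. Then $i\ge2$ and $y_i=\mu_{i-1}$ for each of them. Let $r'$
be the number of these slots. We have $1\le r'<r$, since $r'=r$ would force
$\mu=0$. Let $\mu'$ consist of the corresponding entries $\mu_{i-1}$, and $\mu''$
of the other $r''=r-r'$ entries of $\mu$. The remaining entries of $y$
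interlace $\mu''$.

The blocks of $C$ give matrices in $\so(2r')\subset\so(2r'+1)$ with sum zero.
The other blocks give matrices in $\so(2r''+2)$ with sum zero, which we
compress to a hyperplane on which the last one has label $\mu''$. Thus (R)
holds for two problems $(B',\mu')$ and $(B'',\mu'')$, of ranks $r'$ and $r''$.
They have the same lengths $s_j$ and the same set of spin factors as $B$, and
their vector factors satisfy $a_j'+a_j''\le a_j$. By induction, there are
sequences $(p_t')$ and $(p_t'')$ for them as in Lemma~\ref{lem:seq}.

Let $p_t$ be the decreasing rearrangement of the concatenation of $p_t'$ and
$p_t''$. By \eqref{eq:path}, its coordinates lie in the correct coset. Write
$S_l$ for the sum of the first $l$ coordinates; an integer vector lies in $Q_+$
exactly when all $S_l$ are nonnegative on it. Given $t$ and $l$, choose
$l'+l''=l$ with $S_l(p_t)=S_{l'}(p_t')+S_{l''}(p_t'')$. We have
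\[
S_{l'}(p'_{t\pm1})+S_{l''}(p''_{t\pm1})\le S_l(p_{t\pm1}),\qquad
S_{l'}(\lambda_t')+S_{l''}(\lambda_t'')\le S_l(\lambda_t),
\]
the latter because $\min(l',a_j')+\min(l'',a_j'')\le\min(l,a_j)$. Adding the
conditions \eqref{eq:seq} for the two smaller problems therefore gives
\eqref{eq:seq} for $(p_t)$. Hence $X(B,\mu;q)\ne0$. \qed

\subsection{Relation to linear programming.}

\begin{proof}[Proof of Corollary~\ref{icor:lp}]
In a real configuration, the initial slope of $p(t)$ is dominant. Its
coefficients with respect to the $\alpha_a$ are thus nonnegative, which implies
that each $\nu^{(a)}$ has at most $rk$ nonzero parts. So we may use $r^2k$
unknowns $\nu_i^{(a)}$.

Let $P_a(t)$ be the coefficient of $\omega_a$ in $p(t)$. It is concave on each
interval whose interior contains no part of $\nu^{(a)}$. It vanishes at $0$,
and it is nonnegative for large $t$ once the linear condition that $p(t)$ ends
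at $\mu$ is imposed. Hence dominance is equivalent to the inequalities
$P_a(\nu_i^{(a)})\ge0$. Here
\[
\sum_l\min(\nu_i^{(a)},\nu_l^{(a)})=i\,\nu_i^{(a)}+\sum_{l>i}\nu_l^{(a)}
\]
is linear in the unknowns. Every other term of $P_a(\nu_i^{(a)})$ is a
nonnegative multiple of the minimum of two affine functions. With one auxiliary
variable for each minimum, the conditions become a rational linear program of
polynomial size.

If this program is feasible, it has a rational solution, and clearing
denominators gives a configuration for $(B(N),N\mu)$ for some $N$. The
corollary now follows from Theorems~\ref{ithm:main} and \ref{thm:XM}, since
linear programs can be solved in polynomial time.
\end{proof}

\subsection{Relation to the crystal $B_\rho$.}

\begin{proof}[Proof of Proposition~\ref{iprop:rho}]
Dividing a configuration for $(B(N),N\mu)$ by $N$, we obtain a real
configuration for $(B,\mu)$. Set $g_a(t):=\sum_i\min(t,\nu_i^{(a)})$ and
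$\tilde g_a(t):=\lceil g_a(t)\rceil$ for $t\in\BZ_{\ge0}$. If $l$ is the number
of parts of $\nu^{(a)}$ greater than $t\ge1$, then
\[
g_a(t+1)-g_a(t)\le l\le g_a(t)-g_a(t-1).
\]
Since $l$ is an integer, the same inequalities hold for $\tilde g_a$. So
$\tilde g_a$ is concave, nondecreasing, and eventually constant, and hence
comes from a partition. Its final value is that of $g_a$, which is an integer
because $\lambda_B-\mu\in Q$.

Replacing all the $g_a$ by the $\tilde g_a$ lowers each vacancy number by less
than $2$. The new vacancy numbers are integers, and so they are at least $-1$.
The factor $B_\rho$ adds $1$ to each of them for $t\ge1$. We have thus found a
configuration for $(B\otimes B_\rho,\mu+\rho)$.
\end{proof}

\end{document}
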